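\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\qed{\hfill$\Box$}
\newcommand{\IN}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Po}{\mbox{\rm Po}}
\newcommand{\Pol}{\mbox{\rm Po}(\la)}
\newcommand{\stv}{{\mbox{\scriptsize TV}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent{\em #1}}

\title{Entropy and the Law of Small Numbers in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order of the error in Poisson approximation is determined, with constants
independent of the dimension, for all strongly Rayleigh vectors of counts.
This class of negatively dependent laws includes sums of independent
categorical vectors, determinantal measures and sampling without replacement.
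Let $N$ be such a vector, with means $\la_j$ and total mean $\La$, and let
$Q=\sum_{j,k}(\la_j\delta_{jk}-\mathrm{Cov}(N_j,N_k))^2/(\la_j\la_k)$.
First, it is shown that
\[
\frac{Q}{4}\;\leq\; D(P_N\|\Pol)\;\leq\;
Q\min\Big\{\log\frac{e\La}{Q},\;\frac12+\frac p3+\frac{p^2}{4}+\cdots\Big\},
\]
where $p$ is the largest Bernoulli parameter of the total count. The constants
$1/4$ and $1/2$ are sharp. The proof rests on a new monotonicity property: when
the total count is fixed, revealing a random point does not increase $Q$ on
average.

Second, the condition $Q\to0$ is shown to be necessary and sufficient for Poisson
approximation in total variation, in relative entropy and in $\chi^2$, and the
total variation distance is identified, up to absolute constants, with an
explicit norm of the pair correlation, truncated at~1. Already for independent
summands this settles a problem stated by Roos.
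\end{abstract}

{\bf Keywords: } multivariate Poisson approximation, relative entropy, total
variation, negative dependence, stable polynomials, determinantal measures,
finite de Finetti theorem

\section{Introduction}

Suppose that each of a number of rare events is assigned one of $d$ types, and let
$N_j$ count the events of type $j$ that occur. The law of small numbers says that
$N=(N_1,\ldots,N_d)$ should be close in distribution to $\Pol$, the product of
Poisson distributions with the same means $\la_j=E(N_j)$. For independent events of
a single type the order of the error is known, both in total variation
\cite{BH} and in relative entropy \cite{BCG}. The information-theoretic approach to
this question was developed by Kontoyiannis, Harremo\"es and Johnson \cite{KHJ}.
Two basic extensions have remained open:
\begin{itemize}
\item[$(a)$] {\em Many types.} Even for independent events, the known upper and
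lower bounds do not match when $d$ is large. Roos \cite[Section~1.1]{roos} points
out the lack of total variation bounds that differ only by an absolute constant.
\item[$(b)$] {\em Dependence.} The relative entropy bound in \cite{KHJ} for
dependent events is not of the optimal order. Finding such bounds is among the
problems listed by Johnson \cite[Section~8]{johnson}.
\end{itemize}
We solve $(a)$, and we solve $(b)$, in every dimension, for the following class of
negatively dependent laws.

A polynomial is {\em stable} if it does not vanish when all its variables have
positive imaginary part. A bounded random vector $N$ in $\IN_+^d$ is {\em strongly
Rayleigh} if its generating polynomial $g(z)=E(z_1^{N_1}\cdots z_d^{N_d})$ is
stable. Sums of independent vectors with values in $\{0,e_1,\ldots,e_d\}$ have this
property. So do determinantal measures with Hermitian kernels, uniform spanning
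trees, samples drawn without replacement, and the symmetric exclusion process
started from a product measure; see \cite{BBL}. The class is closed under merging
coordinates and adding independent vectors.

We always discard coordinates with $\la_j=0$, and we write $\La=\sum_j\la_j$. Define
\[
\ka_{jk}=1-\frac{E[N_j(N_k-\delta_{jk})]}{\la_j\la_k},\qquad
M_{jk}=\sqrt{\la_j\la_k}\,\ka_{jk}
=\delta_{jk}-\frac{\mathrm{Cov}(N_j,N_k)}{\sqrt{\la_j\la_k}},
\]
so that $1-\ka$ is the pair correlation function, and let
\[
Q=Q(N)=\sum_{j,k}\la_j\la_k\ka_{jk}^2=\tr M^2.
\]
Since $g(s,\ldots,s)$ has only real zeros, the total count $\sum_jN_j$ has the law of
a sum of independent Bernoulli variables. Let $p$ be the largest of their
parameters. In Section~\ref{s:KL} we prove:

\head{Theorem 1. Two-Sided Bounds in Relative Entropy}:
If $N$ is strongly Rayleigh, then $0<Q\leq\La$ and
\begin{equation}
\frac{Q}{4}\;\leq\;D(P_N\|\Pol)\;\leq\;
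Q\,\min\Big\{\log\frac{e\La}{Q},\;c(p)\Big\},
\label{eq:main}
\end{equation}
where $c(p)=[-p-\log(1-p)]/p^2=\frac12+\frac p3+\frac{p^2}4+\cdots$.

\medskip

Here $D(P\|P')=\sum_xP(x)\log[P(x)/P'(x)]$ is the relative entropy, and logarithms
are natural. We also use $\chi^2(P\|P')=\sum_x(P(x)-P'(x))^2/P'(x)$ and
$\|P-P'\|_\stv=\sum_x|P(x)-P'(x)|$.

When $p$ is small, (\ref{eq:main}) determines the relative entropy from the
covariance matrix alone, within a factor close to~2. Both constants $1/4$ and $1/2$
are best possible, and for $p=1$ the logarithm cannot be removed (Example~1).
For $d=1$ we have $Q=(\sum_ip_i^2/\La)^2$. This is at most $\sum_ip_i^3/\La$, the
leading term of the bound obtained in \cite{KHJ} from the scaled Fisher
information.

The logarithm is also absent whenever $M$ has small norm, whatever the value of $p$.
In Section~\ref{s:tv} we prove:

\head{Theorem 2. Bounds in $\chi^2$}:
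Let $N$ be strongly Rayleigh, let $\theta\leq\sqrt Q$ be the largest eigenvalue of
$M$, and write $\chi^2=\chi^2(P_N\|\Pol)$. If $\theta<1/e$, then
\begin{equation}
D(P_N\|\Pol)\leq\log(1+\chi^2)\leq\frac{e^2Q}{2(1-e\theta)}.
\label{eq:chi}
\end{equation}
If $Q\leq1/36$, then $Q/2\leq\chi^2\leq Q/2+4Q^{3/2}$.

\medskip

The total variation distance can be of order $Q$, of order $\sqrt Q$, or in between,
so it requires a finer quantity. For a $d\times d$ matrix $a$, put
\[
\|a\|_1=\sum_{j,k}\la_j\la_k|a_{jk}|,\qquad
\|a\|_{1,2}=\sum_j\la_j\Big(\sum_k\la_ka_{jk}^2\Big)^{1/2},\qquad
\|a\|_2=\Big(\sum_{j,k}\la_j\la_ka_{jk}^2\Big)^{1/2},
\]
and let
\[
\|\ka\|_*=\inf\big\{\|u\|_1+\|v\|_{1,2}+\|w\|_2\;:\;\ka=u+v+v^T+w\big\}.
\]
We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$, and $A\asymp B$ if
also $B\lesssim A$.

\head{Theorem 3. The Exact Order in Total Variation}:
If $N$ is strongly Rayleigh, then
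\begin{equation}
\|P_N-\Pol\|_\stv\;\asymp\;\min\{1,\|\ka\|_*\}.
\label{eq:tv}
\end{equation}
Moreover,
\begin{equation}
\|P_N-\Pol\|_\stv\geq\tfrac1{19}\min\{Q,\tfrac1{36}\}.
\label{eq:tvlow}
\end{equation}

Theorem~2, Pinsker's inequality and (\ref{eq:tvlow}) give a criterion for the law of
small numbers. {\em For any sequence of strongly Rayleigh vectors, with arbitrary
dimensions and means, the following are equivalent: $Q\to0$;
$\|P_N-\Pol\|_\stv\to0$; $D(P_N\|\Pol)\to0$; and $\chi^2(P_N\|\Pol)\to0$.}
Some structural hypothesis is needed here, since many laws far from Poisson have
variance equal to their mean. In particular, our results do not cover positive
dependence, such as that of the Markov chain example in \cite{KHJ}.

Theorem~1 has a simple information-theoretic explanation. If the points counted by
$N$ are revealed in random order, the relative entropy becomes a weighted sum of
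the mutual informations between two unrevealed points, given those already seen.
We show that these informations increase as points are revealed, which gives the
lower bound. We also show that their suitably normalized $\chi^2$ counterparts
decrease, which gives the upper bound.

For $d=1$, strongly Rayleigh variables are just Bernoulli sums. In that case the
lower bound $Q/4$ is due to Harremo\"es, Johnson and Kontoyiannis \cite{HJK}, the
order of $D$ and of $\chi^2$ was found by Bobkov, Chistyakov and G\"otze \cite{BCG},
and (\ref{eq:tv}) is the theorem of Barbour and Hall \cite{BH}. For independent
summands and general $d$, the total variation bounds of Barbour \cite{barbour} and
Roos \cite{roos} are governed by truncated versions of $\tr M$; Example~5 shows that
they can be too large by a factor $\sqrt d$. Compound Poisson bounds in relative
entropy appear in \cite{KHJ,BJKM}. For dependent counts, Stein's method gives upper
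bounds in total variation and in transport distances \cite{BHJ,DV}. Anari, Oveis
Gharan and Vinzant \cite{AOV} proved, for binary vectors with log-concave
generating polynomial, an entropy inequality equivalent to $D(P_N\|\Pol)\leq\La$.
In the strongly Rayleigh case this follows from (\ref{eq:main}). Finally, revealing
one point at a time is the method of Stam \cite{stam} for urns, and it underlies
the local-to-global arguments of \cite{oppenheim,CE}. The monotonicity of $Q$ along
this process appears to be new.

\section{General Bounds in Relative Entropy}
\label{s:KL}

We use the following standard facts; see \cite{wagner,BBL}. Write
$\one=(1,\ldots,1)$ and $\partial_j=\partial/\partial z_j$. If $g$ is stable, then
$\im(\partial_jg/g)\leq0$ when all variables have positive imaginary part.
Differentiating $g$, or fixing some variables at real values, gives a stable
polynomial or zero. If $g$ is stable with nonnegative coefficients and
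$n\geq\deg g$, then
\begin{equation}
g_n(z_0,z)=z_0^n\,g(z/z_0)
\label{eq:pad}
\end{equation}
is stable \cite[Theorem~4.5]{BBL}.

Call $N$ {\em homogeneous of degree $n$} if $\sum_jN_j=n$ almost surely. In that
case, list the types of its $n$ points in uniformly random order as
$X_1,\ldots,X_n$. This sequence is exchangeable, with marginal $P(j)=\la_j/n$. Given
$X_1=l$, the counts of $X_2,\ldots,X_n$ have generating polynomial
$\partial_lg/\la_l$, so they are again homogeneous and strongly Rayleigh. Let $Q_i$
be the value of $Q$ for the conditional law of the counts of $X_{i+1},\ldots,X_n$
given $X_1,\ldots,X_i$, and let
\[
I_i=I(X_{i+1};X_{i+2}\,|\,X_1,\ldots,X_i).
\]
By exchangeability, $I(X_m;(X_1,\ldots,X_{m-1}))=I_0+\cdots+I_{m-2}$. The chain rule
therefore gives
\begin{equation}
D(P_{X_1,\ldots,X_k}\|P^k)=\sum_{i=0}^{k-2}(k-1-i)\,I_i,\qquad 2\leq k\leq n.
\label{eq:chain}
\end{equation}

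\subsection{Results}

The next three statements are proved in Section~2.2. The first collects known
consequences of stability; part~(ii) expresses the concavity of $g/\partial_lg$,
for which see \cite{BGLS}. Note that
$\partial_j\partial_k\log g(\one)=-\la_j\la_k\ka_{jk}$, and define $\tau$ by
$\partial_j\partial_k\partial_l\log g(\one)=\la_j\la_k\la_l\tau_{jkl}$.

\head{Lemma 1. Correlations}:
If $N$ is homogeneous and strongly Rayleigh, then:
\begin{itemize}
\item[(i)] $\ka$ is positive semidefinite, $0\leq\ka_{jk}\leq1$,
$\sum_k\la_k\ka_{jk}=1$, and $Q\leq\sum_j\min\{1,\la_j\}$.
\item[(ii)] For each $l$ the matrix $(\tau_{jkl}-2\ka_{jl}\ka_{kl})_{j,k}$ is positive
semidefinite. Also, $\sum_l\la_l\tau_{jkl}=2\ka_{jk}$.
\end{itemize}

Passing from $g$ to $g_n$ leaves $\ka_{jk}$ unchanged for $j,k\geq1$. Hence, for {\em
every} strongly Rayleigh vector, $\ka$ and $M$ are positive semidefinite and
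\begin{equation}
0\leq\ka_{jk}\leq1,\qquad\sum_k\la_k\ka_{jk}\leq1.
\label{eq:kappa}
\end{equation}
This gives $Q\leq\La$. Also $Q>0$, since the variance of the total count is less
than its mean.

The main step toward Theorem~1 is the following.

\head{Proposition 1. Monotonicity of $Q$}:
If $N$ is strongly Rayleigh and homogeneous of degree $n\geq2$, then
\[
Q=Q_0\geq E(Q_1)\geq\cdots\geq E(Q_{n-1}).
\]

\head{Proposition 2. Conditional Mutual Information}:
Under the same assumptions, for $0\leq i\leq n-2$,
\[
\frac{Q-1}{2n(n-1)}\;\leq\;I_i\;\leq\;\frac{E(Q_i)-1}{(n-1-i)^2}.
\]

\head{Proof of Theorem 1.}
Let $T_tN$ be the $t$-thinning of $N$, in which each point is retained independently
with probability $t$. Its generating polynomial is $g((1-t)\one+tz)$. We first show
that, for $0<t\leq1$,
\begin{equation}
\frac{t^2Q}{4}\leq D(P_{T_tN}\|\Po(t\la))\leq
\int_0^t\frac{t-s}{(1-s)^2}\min\{Q,\La(1-s)\}\,ds.
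\label{eq:thin}
\end{equation}
For large $n$, consider the homogeneous vector with generating polynomial $g_n$. It
is obtained by adding $n-\sum_jN_j$ points of a new type~0, with mean
$\la_0=n-\La$. Let $Q^{(n)}$ be its value of $Q$. By Lemma~1(i),
$\ka_{j0}\leq1/\la_0$, and $\la_0\ka_{00}=1-\sum_{j\geq1}\la_j\ka_{j0}\to1$. Hence
\[
Q^{(n)}=Q+2\sum_{j\geq1}\la_j\la_0\ka_{j0}^2+\la_0^2\ka_{00}^2\to Q+1.
\]

Take $k=\lfloor tn\rfloor$. Both measures on the left of (\ref{eq:chain}) are
exchangeable, so their relative entropy equals that between the laws of the counts
of types $1,\ldots,d$. As $n\to\infty$, the first of these laws converges to
$P_{T_tN}$, and is supported on a fixed finite set. The second is multinomial and
converges to $\Po(t\la)$. Thus the left side of (\ref{eq:chain}) tends to
$D(P_{T_tN}\|\Po(t\la))$.

By Proposition~2, the right side of (\ref{eq:chain}) is at least
$\binom k2(Q^{(n)}-1)/(2n(n-1))$, which tends to $t^2Q/4$. For the upper bound,
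Proposition~1 gives $E(Q_i)\leq Q^{(n)}$. By the last inequality in Lemma~1(i),
$Q_i-1$ is also at most the conditional mean number of unrevealed points of nonzero
type, so $E(Q_i)-1\leq\La(n-i)/n$. The right side of (\ref{eq:chain}) is therefore at
most
\[
\sum_{i=0}^{k-2}\frac{k-1-i}{(n-1-i)^2}
\min\Big\{Q^{(n)}-1,\;\La\,\frac{n-i}{n}\Big\}.
\]
Each term is at most $2\La/n$, so by bounded convergence the sum tends to the
integral in (\ref{eq:thin}). This proves (\ref{eq:thin}). For $t=1$ the integral is
$\int_0^1\min\{Q/u,\La\}\,du=Q\log(e\La/Q)$.

It remains to obtain the bound $c(p)Q$ when $p<1$. Put $s_0=1-1/p$, the largest zero
of $g(s\one)$. Suppose $h$ is stable, has nonnegative coefficients, and satisfies
$h(s\one)>0$ for $s>s_0$. The real rational function $(\partial_jh/h)(s\one)$
vanishes at infinity and has nonpositive imaginary part in the upper half-plane. So
it equals $\sum_ic_i/(s-s_i)$, with $c_i\geq0$ and $s_i\leq s_0$. It follows that
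$\partial_jh$ is either zero or has the same three properties as $h$. By induction,
all derivatives of $g$ at $s_0\one$ are nonnegative.

Consequently $g(s_0\one+z/p)$ is the generating polynomial of a strongly Rayleigh
vector $N'$, and $T_pN'$ has the law of $N$. Thinning does not change $\ka$, so
$Q(N')=Q/p^2$. Applying (\ref{eq:thin}) to $N'$ with $t=p$,
\[
D(P_N\|\Pol)\leq\frac{Q}{p^2}\int_0^p\frac{p-s}{(1-s)^2}\,ds=c(p)Q,
\]
which completes the proof. \qed

\head{Example 1. Sharpness.}
For the Binomial$(m,p)$ law, $Q=p^2$. When $m=1$, the relative entropy is
$p+(1-p)\log(1-p)$, which is asymptotic to $Q/2$ as $p\to0$. When $m\to\infty$ with
$p$ fixed, Stirling's formula shows that it tends to $c(p)Q/2$, which is asymptotic
to $Q/4$ as $p\to0$. For the constant vector $N=(m,\ldots,m)$ we have $Q=d$ and
$\La=dm$, and the relative entropy is $d\log(m!\,e^m/m^m)\geq\frac d2\log(2\pi m)$.
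So the bound $Q\log(e\La/Q)$ is of the right order for every $m$, and it is attained
for $m=1$.

\head{Example 2. Independent summands.}
Let $N=\sum_iY_i$, where the $Y_i$ are independent and $Y_i$ equals $e_j$ with
probability $p_{ij}$ and $0$ with probability $1-p_i$. Then $p=\max_ip_i$ and
\[
\ka_{jk}=\sum_i\frac{p_{ij}p_{ik}}{\la_j\la_k},\qquad
Q=\sum_{i,i'}G_{ii'}^2,\qquad\mbox{where }\;
G_{ii'}=\sum_j\frac{p_{ij}p_{i'j}}{\la_j}.
\]
Since $G_{ii'}\leq p_i$ and $\sum_{i'}G_{ii'}=p_i$, we have $Q\leq\sum_ip_i^2$, which
is the bound given by the data processing method of \cite{KHJ}. Also
$Q\leq(\tr G)^2$. For any elements $v_j$ of an abelian group, the upper bounds in
Theorems~1--3 pass, by data processing, to the compound Poisson approximation of
$\sum_jv_jN_j$.

\head{Example 3. Determinantal measures.}
If $N\in\{0,1\}^d$ is determinantal with Hermitian kernel $K$, then $p=\|K\|$ and
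$Q=\sum_{j,k}|K_{jk}|^4/(K_{jj}K_{kk})$. Theorem~1 becomes a two-sided estimate of
the entropy $H(N)$:
\[
\frac Q4\leq\sum_jK_{jj}\log\frac{e}{K_{jj}}-H(N)\leq
Q\min\Big\{\log\frac{e\tr K}{Q},\;c(\|K\|)\Big\}.
\]

\head{Example 4. A finite de Finetti theorem.}
For homogeneous strongly Rayleigh $N$ of degree $n$, and $2\leq k\leq n$,
Propositions~1 and~2 and (\ref{eq:chain}) give
\begin{equation}
\frac{(Q-1)k(k-1)}{4n(n-1)}\leq D(P_{X_1,\ldots,X_k}\|P^k)
\leq(Q-1)\sum_{j=A}^{B}\frac{j-A+1}{j^2}
\leq\frac{(Q-1)k(k-1)}{2(n-1)(n-k+1)},
\label{eq:deF}
\end{equation}
where $A=n-k+1$ and $B=n-1$. The last inequality is an equality for $B=A$. It
follows for $B>A$ by induction on $B$, the inductive step being equivalent to
$(B-A)(B-2)\geq0$.

For an urn containing balls of $d$ colors, $Q=d$, and the last expression in
(\ref{eq:deF}) is exactly Stam's bound \cite{stam}. If $X_1,\ldots,X_n$ is a random
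permutation of independent, non-identically distributed variables, then $Q-1$ is
the sum of the squares of the non-leading eigenvalues of the matrix $G$ of
Example~2. For such permutation mixtures, upper bounds in the stronger $\chi^2$
divergence, involving quantities such as the trace and the spectral gap of $G$,
were obtained in \cite{HN1,LH,HN2}.

\subsection{Proofs}

\noindent{\em Proof of Lemma 1.}
The two summation identities are Euler's identity for $\partial_j\log g$ and
$\partial_j\partial_k\log g$, which are homogeneous of degrees $-1$ and $-2$. Clearly
$\ka_{jk}\leq1$. By continuity, $\im(\partial_jg/g)\leq0$ at $\one+i\epsilon e_k$ for
small $\epsilon>0$, and this gives $\ka_{jk}\geq0$. Since $\la_j\ka_{jk}\leq1$, we have
$\la_j\sum_k\la_k\ka_{jk}^2\leq\la_j\max_k\ka_{jk}\leq\min\{1,\la_j\}$, which gives the
bound on $Q$.

Fix a real vector $v$. The polynomial $s\mapsto g(s\one+v)$ has only real zeros, so by
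homogeneity $g(\one+tv)=\prod_i(1+t\xi_i)$ with real $\xi_i$. Hence the Hessian of
$\log g$ at $\one$ is negative semidefinite, and $\ka$ is positive semidefinite.

Next, the real rational function $h(s)=(g/\partial_lg)(s\one+v)$ has nonnegative
imaginary part in the upper half-plane. Therefore
$h(s)=s/\la_l+c_0-\sum_ic_i/(s-s_i)$, with $c_0$ and the $s_i$ real and the $c_i$
nonnegative for $i\geq1$. It follows that $(g/\partial_lg)(\one+tv)=t\,h(1/t)$ has
second derivative $-2\sum_{i\geq1}c_i\leq0$ at $t=0$. The Hessian of
$g/\partial_lg=1/\partial_l\log g$ at $\one$ has entries
$-(\la_j\la_k/\la_l)(\tau_{jkl}-2\ka_{jl}\ka_{kl})$, and (ii) follows. \qed

\medskip

We will reduce Proposition~1 to an inequality in four real variables.

\head{Lemma 2. A Three-Point Inequality}:
Let $a,b,c\in[0,1)$, and write $\alpha=1-a$, $\beta=1-b$, $\gamma=1-c$. Suppose that
\begin{equation}
0\leq1-a-b-c+\tau\leq\min\{\alpha\beta,\beta\gamma,\gamma\alpha\},
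\label{eq:range}
\end{equation}
and define
\[
V(a,b,c)=\frac{bc\,[(a-bc)^2-(\tau-2bc)^2]}{(1-b)(1-c)}-b^2c^2.
\]
Then $V(a,b,c)+V(b,c,a)+V(c,a,b)\leq0$.

\head{Proof.}
By symmetry we may assume $a\geq b\geq c$. Define $y$ by $\tau=a(b+c)+\alpha y$. The
middle expression in (\ref{eq:range}) equals $\alpha(1-b-c+y)$, so
$b+c-1\leq y\leq c$. Put
\[
f=a(b+c)-2bc,\qquad h=a(b-c),\qquad \Omega=\beta\gamma+3bc,
\]
and note that $f\geq h\geq0$ and $f^2=h^2+4bc(a-b)(a-c)$. Substituting for $\tau$,
\begin{align*}
\beta\gamma\,V(a,b,c)&=bc\,[(a-bc)^2-(f+\alpha y)^2]-b^2c^2\beta\gamma,\\
\gamma\,V(b,c,a)&=ac\,(b-y)(b+ab-2ac+\alpha y)-a^2c^2\gamma,\\
\beta\,V(c,a,b)&=ab\,(c-y)(c+ac-2ab+\alpha y)-a^2b^2\beta.
\end{align*}
Let $U=-\beta\gamma\,[V(a,b,c)+V(b,c,a)+V(c,a,b)]$. Collecting powers of $y$ gives
\begin{equation}
U=bc\big[\Omega(a-b)(a-c)+2\alpha fy+\alpha^2y^2\big]
+h^2\big[\beta\gamma+2bc-2y\big]+a\alpha(b\gamma+c\beta)y^2.
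\label{eq:U}
\end{equation}
The coefficients of $y$ and $y^2$ are read off directly. For the constant term, use
the formula for $f^2$, the relation $a^2(b^2+c^2)=h^2+2a^2bc$, and the identity
\[
-(a-bc)^2+(bc+2a^2)\beta\gamma-a\beta(b+ab-2ac)-a\gamma(c+ac-2ab)
=(1-b-c)(a-b)(a-c)+h^2.
\]
(With $s=b+c$, both sides equal $(1-s+s^2-4bc)a^2-s(1-s)a+(1-s)bc$.) We must show
that $U\geq0$. The last term in (\ref{eq:U}) is nonnegative and will be dropped.

Suppose first that $y\leq0$. Then $b+c\leq1$, so $\Omega=1-b-c+4bc\geq4bc$. Also
$\beta\gamma+2bc-2y\geq\Omega/4$. Hence
\[
U\geq\frac\Omega4(f^2-h^2)+\frac\Omega4h^2+bc\,(2\alpha fy+\alpha^2y^2)
\geq bc\,(f+\alpha y)^2\geq0.
\]

Now suppose that $0<y\leq c$. Then
\[
2y-\beta\gamma-2bc\leq\frac yc\,(2c-\beta\gamma-2bc)=\frac yc\,\beta\,(3c-1).
\]
We have $h\leq b\gamma$, and $(3c-1)\gamma\leq2c^2$ because $5c^2-4c+1>0$. So
$(3c-1)h\leq2bc^2$. Writing $\beta=\alpha+(a-b)$, we obtain
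\[
h^2(2y-\beta\gamma-2bc)\leq2bc\,yh\,\alpha+2bc\,yh\,(a-b)
\leq2bc\,\alpha fy+bc\,\Omega(a-b)(a-c),
\]
where the last step uses $h\leq f$, $y\leq c$, $h\leq b(a-c)$ and $2bc\leq\Omega$. By
(\ref{eq:U}), $U\geq0$. \qed

\head{Proof of Proposition 1.}
It is enough to show that $E(Q_1)\leq Q$, since this can then be applied
conditionally. Replacing each $z_j$ by $(1-\epsilon)z_j+\epsilon\sum_kz_k/d$ preserves
stability and makes all coefficients of degree $n$ positive. Both $Q$ and $E(Q_1)$
are continuous as $\epsilon\downarrow0$, because each term $\la_j\la_k\ka_{jk}^2$ of a
conditional law is bounded by the corresponding $\la_j\la_k$. So we may assume that
all $\ka_{jk}<1$.

For a triple $(j,k,l)$ write
\[
a=\ka_{jk},\quad b=\ka_{jl},\quad c=\ka_{kl},\quad\tau=\tau_{jkl},\qquad
R=\tau-2bc,\quad F=a+bc-\tau,
\]
with $\alpha,\beta,\gamma$ as in Lemma~2, and let $\langle\,\cdot\,\rangle$ denote the
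sum over all triples with weights $\la_j\la_k\la_l$. Relabeling the triple shows that
$\langle\,\cdot\,\rangle$ is invariant under permutations of $a,b,c$. By Lemma~1,
\begin{equation}
\langle a^2\rangle=nQ,\qquad\langle a^2b\rangle=Q,\qquad\langle\tau a\rangle=2Q.
\label{eq:euler}
\end{equation}

We have $\partial_j\partial_k\partial_lg(\one)=\la_j\la_k\la_l(1-a-b-c+\tau)$. Given
$X_1=l$, the remaining counts of types $j$ and $k$ therefore have means $\la_j\beta$
and $\la_k\gamma$, and their value of $\ka_{jk}$ is
\[
1-\frac{1-a-b-c+\tau}{\beta\gamma}=\frac{F}{\beta\gamma}.
\]
Thus $nE(Q_1)=\langle F^2/(\beta\gamma)\rangle$. Lemma~1(i), applied to the
conditional laws, shows that (\ref{eq:range}) holds for every triple, and that for
fixed $l$ the matrix $F$, indexed by $j,k$, is positive semidefinite. So is $R$, by
Lemma~1(ii), and so is the entrywise product $RF$, by the Schur product theorem.
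Since $b$ depends only on $j$, and $c$ is the same function of $k$,
\[
\Big\langle\frac{RF}{\beta\gamma}\Big\rangle\geq0,\qquad
\Big\langle\frac{RF\,bc}{\beta\gamma}\Big\rangle\geq0,\qquad
\langle R\,bc\rangle\geq0.
\]
Hence $nE(Q_1)\leq\langle Y\rangle$, where
\[
Y=\frac{F^2+RF(1+bc)}{\beta\gamma}+R\,bc.
\]
Using $R+F=a-bc$ and $(1-bc)/(\beta\gamma)=1+b/\beta+c/\gamma$, this can be rewritten
as
\begin{equation}
Y=V(a,b,c)+(a-bc)F\Big(1+\frac b\beta+\frac c\gamma\Big)+bc\,(\tau-bc).
\label{eq:Y}
\end{equation}

Now $(a-bc)F=a^2-b^2c^2-\tau(a-bc)$. When this expression is averaged over the
exchange of $a$ and $c$, it becomes divisible by $\beta$:
\[
\Big\langle(a-bc)F\,\frac b\beta\Big\rangle
=\frac12\Big\langle\frac b\beta\big[(a^2+c^2)(1-b^2)-\tau(a+c)(1-b)\big]\Big\rangle
=\langle a^2b+a^2b^2-\tau ab\rangle.
\]
The term with $c/\gamma$ has the same value. Therefore, by symmetry and
(\ref{eq:euler}),
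\begin{align*}
\langle Y-V\rangle
&=\langle a^2-2b^2c^2-\tau a+2\tau bc\rangle+2\langle a^2b+a^2b^2-\tau ab\rangle\\
&=\langle a^2\rangle-\langle\tau a\rangle+2\langle a^2b\rangle\;=\;nQ.
\end{align*}
Finally, $\langle V\rangle\leq0$ by symmetry and Lemma~2. So $nE(Q_1)\leq nQ$. \qed

\head{Proof of Proposition 2.}
Let $P_{jk}$ and $P_{jkl}$ be the probabilities of $(X_1,X_2)$ and $(X_1,X_2,X_3)$, and
write $P_j=P(j)$. The likelihood ratio of $(X_1,X_2)$ with respect to $P^2$ is
\[
\ell_{jk}=\frac{P_{jk}}{P_jP_k}=\frac n{n-1}(1-\ka_{jk})\leq\frac n{n-1}.
\]
By Lemma~1(i),
\[
\sum_{j,k}P_jP_k(\ell_{jk}-1)^2
=\sum_{j,k}\frac{\la_j\la_k(1-n\ka_{jk})^2}{n^2(n-1)^2}=\frac{Q-1}{(n-1)^2}.
\]
We have $I_0=\sum P_jP_k\,\phi(\ell_{jk})$, where $\phi(x)=x\log x-x+1$ satisfies
$(x-1)^2/(2\max\{x,1\})\leq\phi(x)\leq(x-1)^2$. This proves both bounds for $i=0$.
The upper bound for general $i$ follows by conditioning.

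For the lower bound it suffices to show that $I_1\geq I_0$ when $n\geq3$, as
conditioning then gives $I_{i+1}\geq I_i$. Let $W_{jk}=P_{jk}/\sqrt{P_jP_k}$. By
Jensen's inequality,
\[
I_1-I_0=\sum_{j,k,l}P_{jkl}\log\frac{P_{jkl}P_jP_kP_l}{P_{jk}P_{kl}P_{lj}}
\geq-\log\tr W^3.
\]
With the unit vector $v_j=\sqrt{\la_j/n}$ we have $Mv=v$ and $W=(nvv^T-M)/(n-1)$.
Since $M$ is positive semidefinite, $W$ has one eigenvalue equal to~1 and all its
other eigenvalues are nonpositive. Hence $\tr W^3\leq1$. \qed

\section{Sharp Bounds in $\chi^2$ and Total Variation}
\label{s:tv}

We now expand the likelihood ratio $L=P_N/\Pol$ in Charlier polynomials, as is done
for independent summands in \cite{roos,ZH}. Write $E_0$ for expectation when $N$ has
law $\Pol$. For $x=(x_1,\ldots,x_k)\in\{1,\ldots,d\}^k$, let $\la_x=\prod_i\la_{x_i}$
and
\[
C_x(N)=\partial_{x_1}\cdots\partial_{x_k}
\Big[\prod_j(1+w_j)^{N_j}e^{-\la_jw_j}\Big]_{w=0},\qquad
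J_k(f)=\sum_xf(x)\,C_x(N).
\]
Under $E_0$, the product of two of these generating functions, in the variables $w$
and $w'$, has mean $\exp(\sum_j\la_jw_jw'_j)$. The Charlier polynomials are thus
orthogonal, with norms determined by this formula, and they are complete. Since $L$
is bounded, it has the orthogonal expansion
\begin{equation}
L=\sum_{k\geq0}L_k,\qquad L_k=\frac{J_k(f_k)}{k!},\qquad
E_0(L_k^2)=\frac1{k!}\sum_x\la_xf_k(x)^2,
\label{eq:chaos}
\end{equation}
where
\[
f_k(x)=\frac{E[C_x(N)]}{\la_x}
=\prod_{i=1}^k\Big(\frac{\partial_{x_i}}{\la_{x_i}}-1\Big)g(\one).
\]
In particular $L_0=1$, $L_1=0$, $f_2=-\ka$ and $E_0(L_2^2)=Q/2$.

\subsection{Results}

For strongly Rayleigh vectors, every coefficient $f_k$ is controlled by the pair
correlation. Let ${\cal D}_k$ be the set of permutations of $\{1,\ldots,k\}$ without
fixed points.

\head{Proposition 3. Charlier Coefficients}:
If $N$ is strongly Rayleigh, then for all $k\geq2$ and all $x$,
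\[
f_k(x)^2\leq\frac{k^k}{k!}\sum_{\sigma\in{\cal D}_k}\prod_{i=1}^k\ka_{x_ix_{\sigma(i)}}.
\]

\head{Proof of Theorem 2.}
Summing Proposition~3 over $x$ with weights $\la_x$, each cycle of $\sigma$ of length
$m$ contributes a factor $\tr M^m$. Therefore
\begin{equation}
E_0(L_k^2)\leq\frac{k^k}{k!}\,b_k,\qquad\mbox{where }\;
b_k=\frac1{k!}\sum_{\sigma\in{\cal D}_k}\;\prod_{\text{cycles }\pi\text{ of }\sigma}
\tr M^{|\pi|}.
\label{eq:bk}
\end{equation}
Using $k^k/k!\leq e^k$, the exponential formula for cycles, and
$\tr M^m\leq\theta^{m-2}Q$,
\[
1+\chi^2\leq1+\sum_{k\geq2}e^kb_k=\exp\Big(\sum_{m\geq2}\frac{e^m\tr M^m}{m}\Big)
\leq\exp\Big(\frac{e^2Q}{2(1-e\theta)}\Big).
\]
With Jensen's inequality $D\leq\log(1+\chi^2)$, this gives (\ref{eq:chi}).

For $k\geq3$ we have $|{\cal D}_k|/k!\leq3/8$ and $k^k/k!\leq e^k/4$. Also
$\tr M^m\leq Q^{m/2}$ for $m\geq2$. So (\ref{eq:bk}) gives
\begin{equation}
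E_0(L_k^2)\leq\tfrac3{32}\,(e\sqrt Q)^k,\qquad k\geq3.
\label{eq:tail}
\end{equation}
When $Q\leq1/36$, the sum of these bounds is at most $4Q^{3/2}$. Adding
$E_0(L_2^2)=Q/2$ completes the proof. \qed

\medskip

Two more facts are needed for Theorem~3. Under $E_0$, regard $N$ as a configuration
of points, identify each point with its type, and let $\sum^{\neq}$ denote a sum over
ordered tuples of distinct points. Put
\[
Z=\sum\nolimits^{\neq}\ka_{xy}^2,\qquad r=E_0\sqrt Z,
\]
so that $E_0(Z)=Q$. The first fact is the Poisson form of a standard inequality for
$U$-statistics. The second belongs to the family of estimates of Klass and Nowicki
\cite{KN}; we give a short direct proof.

\head{Lemma 3. Square Function}:
For $k=2,3$ and symmetric $f$, we have
$E_0|J_k(f)|\asymp E_0\big(\sum^{\neq}f^2\big)^{1/2}$.

\head{Proposition 4. Evaluation of $r$}:
If $N$ is strongly Rayleigh, then
\[
\tfrac1{12}\|\ka\|_*\leq r\leq2\|\ka\|_*\qquad\mbox{and}\qquad Q\leq r(r+3\sqrt2).
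\]

\head{Proof of Theorem 3.}
Write $\delta=\|P_N-\Pol\|_\stv=E_0|L-1|$, and suppose first that $Q\leq1/36$. The
function $\phi(x)=x\log x-x+1$ satisfies $\phi(x)\leq|x-1|^{3/2}$ for $x\geq0$. By
Theorem~1, the Cauchy--Schwarz inequality and Theorem~2,
\[
\frac Q4\leq E_0\,\phi(L)\leq\sqrt{\delta\,\chi^2}\leq\sqrt{7Q\delta/6}.
\]
Thus $\delta\geq Q/19$. If $Q>1/36$, choose $t$ with $Q(T_tN)=t^2Q=1/36$. Thinning
does not increase total variation, so (\ref{eq:tvlow}) holds in all cases. When
$Q>1/36$ we have $\delta\asymp1$, and $r\gtrsim1$ by Proposition~4, so (\ref{eq:tv})
holds as well.

Assume from now on that $Q\leq1/36$. Then $r\leq\sqrt Q\leq1/6$, and Proposition~4
gives $Q\leq5r$. It remains to show that $\delta\asymp r$. By (\ref{eq:tail}) and
orthogonality,
\begin{equation}
E_0\Big|\sum_{k\geq4}t^kL_k\Big|\leq4Q,\qquad0\leq t\leq1.
\label{eq:rem}
\end{equation}
By Lemma~3, $E_0|L_2|\asymp r$. Proposition~3 gives
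$f_3(x,y,z)^2\leq9\,\ka_{xy}\ka_{yz}\ka_{zx}$. The sum of $\ka_{xy}\ka_{yz}\ka_{zx}$ over
distinct points is the trace of the cube of a symmetric matrix with zero diagonal
and squared Frobenius norm $Z$, so it is at most $Z^{3/2}$. By Lemma~3 again,
\[
E_0|L_3|\lesssim E_0(Z^{3/4})\leq E_0(\sqrt Z+Z)=r+Q.
\]
Together with (\ref{eq:rem}), these estimates give $\delta\lesssim r+Q\lesssim r$.

For the converse, thin $N$ with probability $t$ and add an independent
$\Po((1-t)\la)$ vector. This Markov kernel preserves $\Pol$. The resulting law has a
bounded density with respect to $\Pol$, and its generating function shows that each
$f_k$ is multiplied by $t^k$. So the density is $\sum_kt^kL_k$, and data processing
and (\ref{eq:rem}) give
\[
E_0|t^2L_2+t^3L_3|\leq\delta+4Q,\qquad0\leq t\leq1.
\]
Since $L_2=8(L_2/4+L_3/8)-(L_2+L_3)$, the cases $t=1/2$ and $t=1$ yield
$E_0|L_2|\leq9(\delta+4Q)$. As $Q\leq19\delta$, we conclude that $r\lesssim\delta$. \qed

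\head{Example 5. Independent binomials.}
Let $N_1,\ldots,N_d$ be independent Binomial$(m,p)$ variables, so that
$\ka_{jk}=\delta_{jk}/m$ and $Q=dp^2$. Under $E_0$, the variable
$m^2Z=\sum_jN_j(N_j-1)$ is integer-valued, with mean $\mu=dm^2p^2$ and second moment
of order $\mu+\mu^2$. By H\"older's inequality $mr\asymp\min\{\mu,\sqrt\mu\}$, and so
\[
\|P_N-\Pol\|_\stv\asymp\min\{1,\;p\sqrt d,\;dmp^2\}.
\]
For $mp\geq1$, the upper bound of \cite[Theorem~1.1]{roos} is of order $pd$ and the
lower bounds given there are of order $p$. The true order is their geometric mean,
as long as this is at most~1.

\subsection{Proofs}

\noindent{\em Proof of Proposition 3.}
If $h(z)$ is stable, then so is the polynomial in $(z,y)$ given by
\[
h+y\Big(\frac{\partial_jh}{\la_j}-h\Big)
=yh\Big(\frac1y+\frac{\partial_jh}{\la_jh}-1\Big),
\]
because the last factor has negative imaginary part when all variables lie in the
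upper half-plane. Applying this $k$ times and then setting $z=\one$, we find that
\[
\Phi(y)=\prod_{i=1}^k\Big[1+y_i\Big(\frac{\partial_{x_i}}{\la_{x_i}}-1\Big)\Big]g(\one)
=1-\frac12\,y^TAy+\cdots+f_k(x)\,y_1\cdots y_k
\]
is stable. Here $A$ is the $k\times k$ matrix with zero diagonal and off-diagonal
entries $\ka_{x_ix_{i'}}\geq0$.

For a positive vector $y$, the polynomial $s\mapsto\Phi(sy)$ has only real zeros, so
it equals $\prod_{i=1}^k(1+s\xi_i)$ with real $\xi_i$, some of which may vanish.
Comparing coefficients, $\sum\xi_i=0$, $\sum\xi_i^2=y^TAy$ and
$\prod\xi_i=f_k(x)\prod y_i$. By the inequality of arithmetic and geometric means,
\begin{equation}
f_k(x)^2\prod_iy_i^2\leq\big(y^TAy/k\big)^k.
\label{eq:amgm}
\end{equation}

We now use matrix scaling, as in the capacity method for permanents \cite{gurvits}.
Add $\epsilon>0$ to every entry of $A$ to obtain $B$, and let $y$ minimize
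$\frac12y^TBy-\sum\log y_i$ over positive vectors. The first-order conditions say
that $(y_iB_{ii'}y_{i'})$ is doubly stochastic. In particular $y^TAy\leq y^TBy=k$. By
the theorem of Egorychev and Falikman \cite{egorychev,falikman}, every doubly
stochastic $k\times k$ matrix has permanent at least $k!/k^k$. Hence (\ref{eq:amgm})
gives
\[
f_k(x)^2\leq\prod_iy_i^{-2}\leq\frac{k^k}{k!}\operatorname{per}B.
\]
Letting $\epsilon\downarrow0$ proves the claim. \qed

\head{Proof of Lemma 3.}
Let $\xi_1,\ldots,\xi_n$ be i.i.d., and let $h$ be a bounded symmetric function of $k$
variables whose mean in each variable is zero when the others are fixed. Then
\begin{equation}
E\Big|\sum h(\xi_{i_1},\ldots,\xi_{i_k})\Big|\asymp
E\Big(\sum h(\xi_{i_1},\ldots,\xi_{i_k})^2\Big)^{1/2},
\label{eq:ustat}
\end{equation}
where the sums run over distinct indices and the constants depend only on $k$. This
is the randomization theorem for degenerate $U$-statistics combined with Khinchin's
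inequality for Rademacher chaos; see \cite[Sections~3.2 and~3.5]{dlPG}.

Let $\xi_i$ equal $j$ with probability $\la_j/n$, and $0$ with the remaining
probability, and take
\[
h(\xi_1,\ldots,\xi_k)=\sum_xf(x)\prod_{i=1}^k
\Big({\mathbb I}\{\xi_i=x_i\}-\frac{\la_{x_i}}n\Big).
\]
Let $N'$ be the vector of counts of the nonzero values among $\xi_1,\ldots,\xi_n$. As
$n\to\infty$ it converges in law to $\Pol$, and all its moments stay bounded.
Expanding the product shows that $\sum h$ is a polynomial in $N'$ of degree at most
$k$, whose coefficients converge to those of $J_k(f)$.

If none of the arguments of $h$ is zero, then $h=f+O(1/n)$. If exactly $m\geq1$ of them
are zero, then $h=O(n^{-m})$, and there are $O(n^m|N'|^{k-m})$ such tuples, where
$|N'|=\sum_jN'_j$. Hence $\sum h^2=\sum^{\neq}f^2+O((1+|N'|)^k/n)$. Letting
$n\to\infty$ in (\ref{eq:ustat}) proves the lemma. \qed

\head{Proof of Proposition 4.}
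We use Mecke's formula \cite[Chapter~4]{LP}: for nonnegative $F$,
\[
E_0\sum\nolimits^{\neq}F(x_1,\ldots,x_k;N)
=\sum_x\la_x\,E_0F(x;N+e_{x_1}+\cdots+e_{x_k}).
\]
For any matrix $a$, the formula and Jensen's inequality show that
$E_0(\sum^{\neq}a_{xy}^2)^{1/2}$ is at most each of $\|a\|_1$, $\|a\|_{1,2}$ and
$\|a\|_2$. This expectation is a seminorm in $a$, invariant under transposition, so
$r\leq2\|\ka\|_*$.

Let $S_j=\sum_kN_k\ka_{jk}^2$ and $s_j=E_0\sqrt{S_j}$. Apply Mecke's formula to
$\sqrt Z=Z/\sqrt Z$, first for pairs and then for single points, and to
$\sqrt{S_j}=S_j/\sqrt{S_j}$, with the convention $0/0=0$. In each case use
$E_0(U^2/W)\geq(E_0U)^2/E_0W$ and the subadditivity of the square root. This gives
\begin{align}
r&=\sum_{j,k}\la_j\la_k\,E_0\frac{\ka_{jk}^2}{\sqrt{Z+2S_j+2S_k+2\ka_{jk}^2}}
\geq\sum_{j,k}\frac{\la_j\la_k\ka_{jk}^2}{r+\sqrt2\,(s_j+s_k+\ka_{jk})},
\label{eq:m1}\\
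r&=\sum_j\la_j\,E_0\frac{S_j}{\sqrt{Z+2S_j}}
\geq\sum_j\frac{\la_js_j^2}{r+\sqrt2\,s_j},
\label{eq:m2}\\
s_j&=\sum_k\la_k\,E_0\frac{\ka_{jk}^2}{\sqrt{S_j+\ka_{jk}^2}}
\geq\sum_k\frac{\la_k\ka_{jk}^2}{s_j+\ka_{jk}}.
\label{eq:m3}
\end{align}
By (\ref{eq:kappa}), $\ka_{jk}\leq1$ and $s_j^2\leq E_0(S_j)\leq1$. So (\ref{eq:m1})
implies $Q\leq r(r+3\sqrt2)$.

To decompose $\ka$, compare the four numbers $r$, $\ka_{jk}$, $s_j$, $s_k$. If $r$ is
the largest, put $w_{jk}=\ka_{jk}$. Otherwise, if $\ka_{jk}$ is the largest, put
$u_{jk}=\ka_{jk}$. In the remaining case put $v_{jk}=\ka_{jk}$ if $s_j>s_k$, and
$v_{jk}=\ka_{jk}/2$ if $s_j=s_k$. All other entries are zero, so that
$\ka=u+v+v^T+w$.

The denominator on the right of (\ref{eq:m1}) is at most six times the largest of the
four numbers. Hence $\|w\|_2^2\leq6r^2$ and $\|u\|_1\leq6r$. If $v_{jk}\neq0$, then
$s_j>r$ and $s_j>\ka_{jk}$, so (\ref{eq:m3}) gives $\sum_k\la_kv_{jk}^2\leq2s_j^2$. By
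(\ref{eq:m2}),
\[
\|v\|_{1,2}\leq\sqrt2\sum_{j:\,s_j>r}\la_js_j\leq(2+\sqrt2)\,r.
\]
Adding the three bounds, $\|\ka\|_*\leq(8+\sqrt2+\sqrt6)\,r\leq12r$. \qed

\end{document}
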